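\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\pmed}{\mathrm{pmed}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ \ {\sl #2}\par\medskip}
\newcommand{\defn}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\sc Proof of #1.}\ }
\newcommand{\done}{\ \ $\Box$\par\medskip}

\begin{document}
\title{Prescribed isotropy and equivariant Euler characteristics}
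\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group acting faithfully on an irreducible variety $X$ of dimension $d$. The stabiliser of a smooth point $x$ acts on the tangent space $T_xX$ by the \emph{isotropy representation} at $x$. This article is about the inverse problem: which finite collections of isotropy representations occur together on a single $X$? We give an application to essential dimension.

Reichstein has asked whether, over $\C$, every collection of faithful $d$-dimensional representations of subgroups of $G$ occurs \cite[Section 3]{GW}. One can think of this as a Chinese remainder theorem for group actions. Our first result answers the question positively, and over any field (see Theorem 3.2 for a version which allows non-rational points).

\stat{Theorem.}{Let $k$ be a field and let $d\geq1$. Let $H_1,\dots,H_r$ be subgroups of $G$, not necessarily distinct, and let $V_i$ be a faithful $d$-dimensional representation of $H_i$ over $k$. Then there is a smooth geometrically integral $d$-dimensional variety $X$ over $k$ with a faithful action of $G$, and there are points $x_1,\dots,x_r\in X(k)$ in distinct orbits, such that $x_i$ has stabiliser $H_i$ and isotropy representation $V_i$. In characteristic zero $X$ may be taken projective.}

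The question arose from work of Duncan and Reichstein on essential dimension. The essential dimension $\ed(G;\ell)$ of $G$ at a prime $\ell$ is the least dimension of a generically free $G$-variety which is $\ell$-versal (see Section 4). In \cite{DR1} they introduce the \emph{poor man's essential dimension} $\pmed(G)$, the least dimension of such a variety which is $\ell$-versal for all $\ell$ at once. They conjecture that asking for all primes at once costs nothing \cite[Section 11]{DR1}. In Theorem 4.1 we prove their conjecture, with no hypothesis on the characteristic or on roots of unity.

\stat{Theorem.}{For every finite group $G$ and every base field,
\[ \pmed(G)=\max_\ell\ \ed(G;\ell). \]}

A projective variety given by the first theorem will usually have non-free orbits besides the prescribed ones. If we forbid these, the Chinese remainder theorem fails: equivariant Euler characteristics are then determined by the local data, and they have to be virtual characters. For groups of prime order we show that this is the only obstruction (Theorem 6.1).

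\stat{Theorem.}{Let $p$ be a prime, let $\zeta=e^{2\pi i/p}$ and let $d\geq 1$. Suppose that $a_{ij}\in(\Z/p)^\times$ are given for $1\leq i\leq r$ and $1\leq j\leq d$. The following are equivalent.

(a) Some connected smooth complex projective variety of dimension $d$ has an automorphism of order $p$ with exactly $r$ fixed points, the eigenvalues on the tangent space at the $i$-th point being $\zeta^{a_{i1}},\dots,\zeta^{a_{id}}$.

(b) For every symmetric polynomial $f$ in $d$ variables with integer coefficients,
\begin{equation}\label{AB}
\sum_{i=1}^r\frac{f(\zeta^{a_{i1}},\dots,\zeta^{a_{id}})}{(1-\zeta^{a_{i1}})\cdots(1-\zeta^{a_{id}})}\ \in\ \Z[\zeta].
\end{equation}}

For complex curves the first and third theorems are classical consequences of the Riemann existence theorem. In higher dimensions, Reichstein and Youssin answered the first question when all the $H_i$ are abelian \cite[Theorem 8.6]{RY}. The case $r=2$, $H_1=H_2=G$ is an unpublished result of Kresch, reported in \cite{GW}. The conjecture on $\pmed$ is verified in \cite{DR1} in a number of cases, including that of groups with abelian Sylow subgroups. The implication from (a) to (b) in the third theorem is due to Atiyah and Bott \cite{AB}. For stably almost complex manifolds, the relations between fixed point data were studied by cobordism methods by Conner and Floyd \cite{CF} and by Novikov \cite{N}; see \cite{H} for applications of algebraic cobordism to fixed loci. In the topological setting one may reverse orientations and form connected sums. Neither operation is available for projective varieties, and the main step in proving the third theorem is to find a substitute.

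Our varieties are zero loci of invariant sections of equivariant bundles, in the spirit of the Godeaux--Serre construction \cite{Se}. For the first theorem the point is to take a Grassmannian as a factor of the ambient space, so that one bundle can have prescribed fibres at all the given orbits. Irreducibility then comes from Hilbert's theorem, much as in Saltman's treatment of local conditions on Galois extensions \cite{Sa}. For the third theorem, unwanted fixed points are removed by passing twice to a residual variety. This is an equivariant form of liaison \cite{PS}.

The plan is as follows. Section 2 contains two lemmas, on approximation and on specialisation. The first theorem is proved in Section 3 and the second is deduced from it in Section 4. The last two sections concern groups of prime order. In Section 5 we show that fixed point data can be subtracted, and in Section 6 we compute the group which they generate.

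\section{Preliminary results}

\head{2.A. \ Invariant sections.}

Let $k$ be a field. A $G$-variety is a reduced quasi-projective $k$-scheme with an action of $G$ by $k$-automorphisms, and a $G$-bundle is a $G$-equivariant vector bundle. The \emph{inertia group} of a point consists of those elements of its stabiliser which act trivially on the residue field. A point is \emph{free} if its inertia group is trivial. The order of $G$ need not be invertible in $k$.

\stat{Lemma 2.1}{Let $N$ be a $G$-bundle on an affine $G$-variety $U$. Let $y_0,\dots,y_r$ be closed points in distinct orbits, with stabilisers $H_i$, and let $s_i$ be an $H_i$-invariant element of the completed stalk $\widehat N_{y_i}$. Then for each $n$ there is an $s\in\Gamma(U,N)^G$ with $s\equiv s_i \bmod \m_{y_i}^n$ for all $i$.}

\pf Put $B=\Gamma(U,\Oo)^G$ and $M=\Gamma(U,N)$. Then $B$ is noetherian, $M$ is a finite $B$-module, and the orbits $Gy_i$ are the fibres over distinct maximal ideals $\mathfrak p_i$ of $B$. Formation of invariants commutes with flat base change, so
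\[
M^G\otimes_B\widehat B_{\mathfrak p_i}=\Big(\prod_{y\in Gy_i}\widehat N_y\Big)^G=(\widehat N_{y_i})^{H_i}.
\]
The result follows, since $M^G$ maps onto $\prod_iM^G/\mathfrak p_i^nM^G$.\done

\head{2.B. \ Specialisation.}

Let $t=(t_1,\dots,t_d)$ with $d\geq1$. For every field $k$ the ring $k[t]$ is Hilbertian \cite[Proposition 13.4.1]{FJ}. Thus if $f\in k(t)(a_1,\dots,a_\nu)[X]$ is irreducible and separable in $X$, and if $h\in k(t)[a_1,\dots,a_\nu]$ is non-zero, then there is an $a\in k[t]^\nu$ for which $h(a)\neq0$ and $f(a,X)$ is defined and irreducible over $k(t)$. We use this in the following form.

\stat{Lemma 2.2}{Let $q:\cZ\to\A^d\times\A^\nu$ be a generically \'etale morphism of integral $k$-varieties, and let $\Omega$ be a non-empty open subset of the target. Then there is an $a\in k[t]^\nu$ such that the $k(t)$-point $(t,a(t))$ lies in $\Omega$ and the fibre of $q$ over it is the spectrum of a field.}

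\pf By the primitive element theorem we may shrink $\Omega$ so that it has the form $\{h\neq0\}$ and $q^{-1}(\Omega)=\Spec\,\Oo(\Omega)[X]/(f)$, with $f$ monic, irreducible and separable. Now apply the statement above.\done

\section{Prescribed isotropy}

In this section $k$ is an arbitrary field and $d\geq 1$.

\defn{Definition 3.1}A \emph{local datum} is a triple $(k',H,V)$, where $k'/k$ is a finite separable extension, $H$ is a subgroup of $G$, and $V$ is a $d$-dimensional representation of $H$ over $k'$. We require the kernel of $V$ to be trivial if $k$ has characteristic zero, and to be a $p$-group if $k$ has characteristic $p$.
\medskip

The condition on the kernel holds for the isotropy representations of any faithful action on an integral variety. Indeed, an element of order invertible in $k$ which acts trivially on the residue field and the tangent space acts trivially on the completed local ring.

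\stat{Theorem 3.2}{Let $(k_i,H_i,V_i)$, $1\leq i\leq r$, be local data. Then there is a smooth geometrically integral $G$-variety $X$ of dimension $d$, on which $G$ acts faithfully, with closed points $x_1,\dots,x_r$ in distinct orbits such that $x_i$ has residue field $k_i$, has $H_i$ as both stabiliser and inertia group, and has tangent space isomorphic to $V_i$. In characteristic zero $X$ may be taken projective.}

For the proof we adjoin the further datum $(k_0,H_0,V_0)=(k,\{1\},k^d)$. Thus $i$ runs from $0$ to $r$ in the rest of this section.

\head{3.A. \ The ambient variety.}

\stat{Lemma 3.3}{There are a smooth geometrically integral $G$-variety $Y$, a $G$-bundle $N$ on $Y$ of rank $\dim Y-d$, and $H_i$-fixed points $x_i\in Y(k_i)$, with the following properties.

(a) The closed points underlying the $x_i$ lie in distinct orbits, and have residue fields $k_i$ and stabilisers $H_i$.

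(b) The point $x_i$ has an $H_i$-stable open neighbourhood $A_i$ in $Y\otimes k_i$ which is isomorphic to a linear representation of $H_i$ with $x_i$ as origin. Over $A_i$ the bundle $N$ is the constant bundle attached to a representation $B_i$, and there is an exact sequence of representations
\[ 0\longrightarrow V_i\longrightarrow A_i\stackrel{s_i}{\longrightarrow}B_i\longrightarrow0. \]

(c) For each non-trivial subgroup $K$ of $H_i$ we have $\dim A_i^K-\dim B_i^K<d$.}

\pf Let $E=k[G]^n$ with $n\geq\max(d,2r+2)$. The module $V_i$ embeds in $k_i[H_i]^d$ and hence in $E\otimes k_i$. Let $C_i$ be the cokernel; its dimension $c=\dim E-d$ does not depend on $i$. Regard $C_i$ as a $k[H_i]$-module and put
\[ W=\bigoplus_i\mathrm{Ind}_{H_i}^G\,C_i . \]
Let $\Gr$ be the Grassmannian of rank $c$ quotients of $W$, with universal quotient $Q$. Viewing $E$ as an affine space, we set
\[ Y=\Gr\times E,\qquad N=T_{\Gr}\oplus Q . \]
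Then $\rk N=\dim Y-d$.

As $k_i/k$ is separable, $C_i$ is a direct summand of $C_i\otimes_kk_i$. We may therefore write $W\otimes k_i=C_i\oplus S_i$ as $k_i[H_i]$-modules. Let $q_i\in\Gr(k_i)$ be the projection to $C_i$. Next choose a generator $\theta_i$ of $k_i/k$. Let $v_i\in E\otimes k_i=k_i[G]^n$ have the entries $\sum_{h\in H_i}h$ and $\theta_i\sum_{h\in H_i}h$ in the places $2i+1$ and $2i+2$, and zero elsewhere. Put $x_i=(q_i,v_i)$. This point is fixed by $H_i$ and has residue field $k_i$. The vectors $gv_i$ and $v_j$ have different supports in the standard basis unless $i=j$ and $g\in H_i$. This gives (a).

The quotients of $W\otimes k_i$ to which $C_i$ maps isomorphically form an open chart $\Hom(S_i,C_i)$ centred at $q_i$, on which $H_i$ acts linearly. Over this chart $T_{\Gr}$ and $Q$ are equivariantly constant, with fibres $\Hom(S_i,C_i)$ and $C_i$. Translating $E\otimes k_i$ by $v_i$, we obtain (b) with
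\[ A_i=\Hom(S_i,C_i)\oplus(E\otimes k_i),\qquad B_i=\Hom(S_i,C_i)\oplus C_i . \]

Since $E$ is a free $k[K]$-module, the cohomology sequence gives
\[ \dim A_i^K-\dim B_i^K=\dim V_i^K-\dim {\rm H}^1(K,V_i). \]
This is less than $d$ if $K$ acts non-trivially on $V_i$. Otherwise $k$ has characteristic $p$ and $K$ is a non-trivial $p$-group, so that ${\rm H}^1(K,V_i)=\Hom(K,V_i)\neq0$. This proves (c).\done

\head{3.B. \ A family of zero schemes.}

We also write $x_i$ for the underlying closed point. Let $(R_i,\m_i)$ be the completed local ring of $Y$ at $x_i$. By separability it is also the completed local ring of $A_i$ at the origin. Hence $s_i$ may be regarded as an $H_i$-invariant element of $\widehat N_{x_i}$. We write $(s_i)$ for the ideal generated by its components.

The ring $R_i/(s_i)$ is regular of dimension $d$ and is finite over the image of $R_i^{H_i}$. Lifting a system of parameters of this image, we obtain a $d$-tuple $u_i$ of $H_i$-invariant elements of $\m_i$ such that $(s_i,u_i)$ is $\m_i$-primary. For $i=0$ we choose $u_0$ with $(s_0,u_0)=\m_0$. Fix $n\geq2$ such that
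\begin{equation}\label{prim}
\m_i^{n-1}\subset(s_i,u_i)\quad\mbox{for all }i.
\end{equation}

Let $U$ be a $G$-stable affine open subset of $Y$ containing the $x_i$. By Lemma 2.1 there are an invariant section $s$ of $N$ over $U$ and an invariant morphism $u:U\to\A^d$ which agree with $s_i$ and $u_i$ modulo $\m_i^n$ for all $i$. Let $J\subset\Gamma(U,\Oo)^G$ be the ideal of invariant functions vanishing at all the $x_i$, and let $e_1,\dots,e_\nu$ generate the $\Gamma(U,\Oo)^G$-module $J^n\,\Gamma(U,N)^G$. For $a\in k[t]^\nu$ we let $Z_a\subset U$ be the zero scheme of the invariant section
\[ s_a=s+\sum_ja_j(u)\,e_j . \]

\stat{Lemma 3.4}{For every $a$ and $i$, the scheme $Z_a$ is smooth of dimension $d$ at $x_i$ with tangent space $V_i$, and $u:Z_a\to\A^d$ is quasi-finite at $x_i$.}

\pf We have $s_a\equiv s_i\bmod\m_i^n$ with $n\geq2$, which gives the first assertion. By (\ref{prim}) we have $\m_i^{n-1}\subset(s_a,u)+\m_i^n$. Hence $\m_i^{n-1}\subset(s_a,u)$ by Nakayama's lemma.\done

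It remains to choose $a$ so that all the orbits $Gx_i$ lie on one irreducible component of $Z_a$. To do so we treat the $a_j$ as coordinates on $\A^\nu$ and put
\[ \cZ=\Big\{(y,a)\in U\times\A^\nu:\ s(y)+\sum_ja_je_j(y)=0\Big\},\qquad q(y,a)=(u(y),a). \]
Let $U'$ be the complement in $U$ of the orbits $Gx_i$. Let $U^\circ$ be the open set of free points of $U'$, and let $\cZ^\circ$ be the part of $\cZ$ over $U^\circ$. For a non-trivial subgroup $K$ of $H_i$, let $\cZ_{i,K}$ be the locally closed subset of $\cZ\otimes k_i$ where $y$ lies in $A_i\cap(U'\otimes k_i)$ and has inertia group exactly $K$.

\stat{Lemma 3.5}{(a) The scheme $\cZ^\circ$ is integral and $q:\cZ^\circ\to\A^d\times\A^\nu$ is generically \'etale.

(b) Each $\cZ_{i,K}$ has dimension less than $d+\nu$.}

\pf Let $y\in U'(\overline k)$. Some element of $J$ is non-zero at $y$, so the $e_j(y)$ span the space of values at $y$ of all invariant sections of $N$ over $U\otimes\overline k$. If $y$ is free then this space is the whole fibre, by Lemma 2.1. If $y$ lies in $A_i$ and has stabiliser $K\subset H_i$, then the space is $B_i^K$, by Lemma 2.1 applied to constant sections. In the second case the fibre of $\cZ$ over $y$ has dimension $\nu-\dim B_i^K$. Therefore
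\[ \dim\cZ_{i,K}\leq\dim A_i^K+\nu-\dim B_i^K, \]
and (b) follows from Lemma 3.3(c).

The first case shows that $\cZ^\circ$ is a bundle of affine spaces over $U^\circ$. As $x_0$ is free, $U^\circ$ is non-empty, and so $\cZ^\circ$ is integral. The components of $s+\sum a_je_j$, of $u$ and of $a$ form a regular system of parameters of $U\times\A^\nu$ at the rational point $(x_0,0)$. Hence $\cZ$ is smooth of dimension $d+\nu$ there and $q$ is \'etale there. Since $d\geq1$, every neighbourhood of this point in $\cZ$ meets $\cZ^\circ$. This proves (a).\done

\pfof{Theorem 3.2} By Lemma 3.5(b) there is a non-empty open set $\Omega\subset\A^d\times\A^\nu$ which misses the images of all the $\cZ_{i,K}$. Choose $a\in k[t]^\nu$ by applying Lemma 2.2 to $\cZ^\circ$ and $\Omega$. The fibre of $\cZ^\circ$ over $(t,a(t))$ is the generic fibre of $u:Z_a\cap U^\circ\to\A^d$. This generic fibre therefore consists of a single point $\eta$, which is necessarily $G$-stable.

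By Lemma 3.4 a unique component of $Z_a$ passes through $x_i$. Its generic point $\eta_i$ lies over the generic point of $\A^d$, and in particular it lies in $U'$. Lift $\eta_i$ to a point of $Y\otimes k_i$ which specialises to the rational point $x_i$. The lift lies in $A_i$, and its inertia group $K$ is contained in $H_i$. If $K$ were non-trivial we would obtain a point of $\cZ_{i,K}$ over $(t,a(t))\in\Omega$, which is impossible. Hence $\eta_i\in U^\circ$, and so $\eta_i=\eta$.

The closure of $\eta$ is thus an integral $G$-variety which coincides with $Z_a$ near every $x_i$. Let $X$ be its smooth locus. It contains the free rational point $x_0$, so it is geometrically integral and the action is faithful. The assertions about the $x_i$ follow from Lemmas 3.3(a) and 3.4. In characteristic zero we may replace $X$ by an equivariant resolution of an equivariant projective completion, chosen to be an isomorphism over $X$ \cite[Proposition 3.9.1]{K}.\done

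\section{Essential dimension}

Let $k$ again be arbitrary and let $\ell$ be a prime. A $G$-variety $X$ is \emph{$\ell$-versal} if, for every infinite field $K\supset k$, every $G$-torsor $T$ over $K$ and every dense $G$-stable open subset $X'$ of $X$, the twist ${}^TX'=(T\times X')/G$ has a closed point of degree prime to $\ell$ (see \cite[Section 8]{DR2}). The numbers $\ed(G;\ell)$ and $\pmed(G)$ are then as in the Introduction.

\stat{Theorem 4.1}{We have $\pmed(G)=\max_\ell\,\ed(G;\ell)$.}

We use the standard fact that $\ed(G;\ell)$ does not increase on passing to a subgroup or to a larger base field. We also use the theorem of Karpenko and Merkurjev \cite[Theorem 4.1]{KM}: over a field which contains a primitive $\ell$-th root of unity, the essential dimension at $\ell$ of an $\ell$-group is the least dimension of a faithful representation. The following criterion is essentially contained in \cite[Section 8]{DR2}, and we recall the short proof.

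\stat{Lemma 4.2}{Let $X$ be a smooth $G$-variety. Suppose that $X$ has a closed point $x$ of degree prime to $\ell$ whose inertia group $H$ has index prime to $\ell$. Then $X$ is $\ell$-versal.}

\pf Twisting the equivariant map $(G/H)\times\Spec\,k(x)\to X$ by $T$ gives a map to ${}^TX$ from a finite $K$-scheme of degree prime to $\ell$. Hence ${}^TX$ has a closed point of degree prime to $\ell$. On a regular variety the greatest common divisor of the degrees of the closed points is unchanged by passing to a dense open subset \cite[Proposition 6.8]{GLL}. So ${}^TX'$ also has such a point.\done

\pfof{Theorem 4.1} Put $d=\max_\ell\ed(G;\ell)$. By definition $\pmed(G)\geq d$, and we may assume that $G$ is non-trivial. Then $d\geq1$. Indeed, if we twist a zero-dimensional free $G$-variety by a connected torsor over a field containing $\overline k$, then every closed point of the twist has degree $|G|$.

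For each prime $\ell$ dividing $|G|$ let $G_\ell$ be a Sylow $\ell$-subgroup. Suppose that $\ell$ is not the characteristic of $k$. By the facts recalled above, $G_\ell$ has a faithful representation of dimension at most $d$ over $k(\mu_\ell)$. Adding trivial summands we obtain a local datum $(k(\mu_\ell),G_\ell,V_\ell)$, and $[k(\mu_\ell):k]$ is prime to $\ell$. If $\ell$ is the characteristic, we take the local datum $(k,G_\ell,k^d)$ with trivial action. Finally we include the datum $(k,\{1\},k^d)$, which serves for all primes not dividing $|G|$. Theorem 3.2 provides a smooth generically free $G$-variety of dimension $d$ which realises all these data. By Lemma 4.2 it is $\ell$-versal for every $\ell$.\done

\section{Subtracting fixed points}

From now on $k=\C$ and $G=\langle\sigma\rangle$ has prime order $p$. We call a representation \emph{moving} if it has no trivial summand. Let
\[ \D=\Z[z_a: a\in(\Z/p)^\times] \]
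be the polynomial ring, graded by degree. We identify the monomial $z_{a_1}\cdots z_{a_d}$ with the moving representation on which $\sigma$ has eigenvalues $\zeta^{a_1},\dots,\zeta^{a_d}$. By a \emph{$d$-fold} we shall mean a smooth projective $G$-variety $X$ of pure dimension $d$, possibly disconnected, such that $X^G$ is finite. Its \emph{fixed point datum} is
\[ [X]=\sum_{x\in X^G}T_xX\ \in\ \D_d . \]
Let $\Lambda_d\subset\D_d$ be the subgroup generated by these elements. An element of $\D_d$ is \emph{effective} if its coefficients are non-negative. The aim of this section is to prove:

\stat{Theorem 5.1}{For $d\geq1$, every effective element of $\Lambda_d$ is the fixed point datum of a connected $d$-fold.}

\head{5.A. \ Admissible pairs.}

\defn{Definition 5.2}Let $Y$ be a connected smooth projective variety with a non-trivial action of $G$, and let $N$ be a $G$-bundle on $Y$. For $y\in Y^G$ consider the virtual representation
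\[ \tau_y=T_yY-N_y , \]
which is locally constant on $Y^G$. We call $y$ \emph{active} if $\tau_y$ is a genuine moving representation. The pair $(Y,N)$ is \emph{admissible} if at every other fixed point the trivial character has negative multiplicity in $\tau_y$. The \emph{dimension} of the pair is $\dim Y-\rk N$.
\medskip

The next result is an equivariant form of Bertini's theorem for sections containing a given subscheme (compare \cite{KA}).

\stat{Proposition 5.3}{Let $(Y,N)$ be admissible of dimension $e\geq1$. Let $Z\subset Y$ be a closed $G$-subvariety, possibly empty, with $2\dim Z<e$. Suppose that $Z^G$ is a finite set of active points, that $Z\setminus Z^G$ is smooth, and that $T_zZ$ is isomorphic to a subrepresentation of $\tau_z$ for each $z\in Z^G$.

Then there is a connected $e$-fold $X$ with $Z\subset X\subset Y$ such that every $x\in X^G$ is active and $T_xX\cong\tau_x$. Moreover $X$ contains every active point which is isolated in $Y^G$.}

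\pf Let $\rho:Y\to Y/G$ be the quotient map and let $L$ be the pull-back of a very ample line bundle on $Y/G$. Then $G$ acts trivially on the fibres of $L$ at fixed points, so we may replace $N$ by $N\otimes L^m$ without changing the $\tau_y$. Put
\[ \Gamma={\rm H}^0(Y,I_Z\otimes N)^G . \]
For large $m$ the sheaf $(\rho_*(I_Z\otimes N))^G$ is a globally generated sheaf twisted by a very ample line bundle. So $\Gamma$ maps onto its restriction to any two points, and onto its restriction to the first infinitesimal neighbourhood of any point. Since taking invariants is exact, $\Gamma$ realises at each $y\in Y$ all those $1$-jets of sections of $N$ vanishing on $Z$ which are invariant under the stabiliser of $y$.

Call $s\in\Gamma$ \emph{bad at $y$} if $s(y)=0$ and $ds_y:T_yY\to N_y$ is not surjective. Put $Y^\circ=Y\setminus(Z\cup Y^G)$. We count conditions in four cases.

(i) If $y\in Y^\circ$, the bad sections have codimension at least $\rk N+e+1>\dim Y$.

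(ii) If $y\in Z\setminus Z^G$, then $ds_y$ is an arbitrary linear map $T_yY/T_yZ\to N_y$. The bad sections have codimension at least $e-\dim Z+1>\dim Z$.

(iii) Suppose that $y\notin Z$ lies on a component $F$ of $Y^G$. Then $s(y)$ is an arbitrary element of $N_y^G$. If $F$ is not active then $\dim N_y^G>\dim F$, so a general $s$ has no zero on $F$. If $F$ is active then $\dim N_y^G=\dim F$ and $T_yY\cong N_y\oplus\tau_y$. Among the sections vanishing at $y$, the map $ds_y$ is an arbitrary equivariant map, and the general one is surjective. So the bad sections have codimension greater than $\dim F$.

(iv) If $y\in Z^G$, then $ds_y$ is an arbitrary equivariant map $T_yY/T_yZ\to N_y$. The general one is surjective, by the hypothesis on $T_yZ$.

It follows that a general $s$ is nowhere bad. Its zero scheme $X$ is smooth of pure dimension $e$ and contains $Z$. Its fixed points are active and have tangent spaces $\tau_x$. These are moving, so $X^G$ is finite. At an isolated active point we have $N_y^G=0$, and so $y\in X$.

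It remains to show that $X$ is non-empty and connected. Since $X\cap Y^\circ$ is dense in $X$, it suffices to show that the generic fibre $X_\eta$ of
\[ \{(y,s)\in Y^\circ\times\Gamma:\ s(y)=0\}\longrightarrow\Gamma \]
is geometrically irreducible. This map is dominant, because some section has a transversal zero on $Y^\circ$. The scheme $X_\eta\times X_\eta$ has pure dimension $2e$, and the pairs of points lying in one orbit form a closed subset of dimension $e$. The complement of this subset is the generic fibre over $\Gamma$ of
\[ \{(y,y',s)\in Y^\circ\times Y^\circ\times\Gamma:\ y'\notin Gy,\ s(y)=0,\ s(y')=0\}. \]
This is a vector bundle over an open subset of $Y^\circ\times Y^\circ$, and so is irreducible. Hence $X_\eta\times X_\eta$ is irreducible, which implies that $X_\eta$ is geometrically irreducible.\done

\head{5.B. \ Residual varieties.}

Let $(Y,N)$ be an admissible pair of dimension $d\geq1$ whose set $S$ of active points is finite. These points are then isolated in $Y^G$. We say that a $d$-fold $X$ \emph{occupies} a subset $S'$ of $S$ if there is an equivariant morphism $f:X\to Y$ which maps $X^G$ bijectively onto $S'$, with $T_xX\cong\tau_{f(x)}$ for all $x\in X^G$.

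\stat{Proposition 5.4}{If $S'$ is occupied by a $d$-fold, then $S\setminus S'$ is occupied by a connected $d$-fold.}

\pf Let $f:X\to Y$ be as above. We first reduce to the case where $f$ is a closed immersion. Let $M$ be the pull-back of a very ample line bundle on $X/G$. We take it so positive that ${\rm H}^0(X,M)$ realises all $1$-jets along any two orbits simultaneously. Let $W^\vee$ be the sum of the non-trivial isotypic components of ${\rm H}^0(X,M)$. Choose invariant sections $s_0,\dots,s_d$ of $M$ with no common zero, none of which vanishes at a fixed point.

The sections in $W^\vee$ realise all $1$-jets at a free point. At a fixed point they vanish, and their differentials span the cotangent space, because that space is moving. Hence $W^\vee$ and $s_l$ define an unramified equivariant morphism
\[ j_l:X\to P=\PP(W\oplus\C) \]
which sends $X^G$ to the point $o=[0:1]$. It separates a free point from any point of a different orbit. If $x$ is free and $s_l(x)\neq0$, then $j_l$ also separates the points of $Gx$, as one sees from $w/s_l$ for an eigenvector $w\in W^\vee$ with $w(x)\neq0$. Since $f$ separates the fixed points, $(f,j_0,\dots,j_d)$ is a closed immersion of $X$ into $Y\times P^{d+1}$.

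Give $Y\times P^{d+1}$ the direct sum of $N$ and the bundles $W\otimes\Oo(1)$ on the $d+1$ factors $P$. By the Euler sequence, at a fixed point of $P$ we have $T_P-W\otimes\Oo(1)=\Oo(1)-1$. This is zero at $o$, and at any other fixed point it is $\chi-1$ with $\chi$ non-trivial. So the new pair is admissible of dimension $d$, with active set $S\times\{o\}^{d+1}$ and with the same representations $\tau$ there. It is therefore enough to treat the case $X\subset Y$.

Let $b:\widetilde Y\to Y$ be the blow-up along $X$, with exceptional divisor $\mathcal E$, and put $\widetilde N=b^*N(-\mathcal E)$. A fixed point of $\mathcal E$ is an invariant line $\chi$ in the normal space to $X$ at some $x\in S'$. This normal space is isomorphic to $N_x$, because $T_xX\cong\tau_x$. The character $\chi$ is non-trivial, because $x$ is isolated in $Y^G$. At this fixed point we have, as virtual representations,
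\[ T\widetilde Y=\tau_x+\chi+(\chi^{-1}N_x-1),\qquad\widetilde N=\chi^{-1}N_x . \]
The difference $\tau_x+\chi-1$ contains the trivial character with multiplicity $-1$. Nothing changes away from $\mathcal E$. Thus $(\widetilde Y,\widetilde N)$ is admissible of dimension $d$, with active set $S\setminus S'$. The result follows from Proposition 5.3 with $Z$ empty.\done

\stat{Proposition 5.5}{Let $X_1$ and $X_2$ be non-empty $d$-folds, $d\geq1$, such that $[X_1]-[X_2]$ is effective. Then there are an admissible pair of dimension $d$ with finite active set $S$, and subsets $S_2\subset S_1\subset S$, such that $X_i$ occupies $S_i$.}

\pf Choose an injection $\iota:X_2^G\to X_1^G$ and equivariant isomorphisms $T_xX_2\cong T_{\iota x}X_1$. Form $Z$ by gluing $X_2$ to $X_1$ transversally at the pairs of points $x,\iota x$. The tangent bundles glue to a $G$-bundle $T$ of rank $d$ on $Z$. Ample line bundles pulled back from the $X_i/G$ glue to an ample $G$-line bundle $M$, so $Z$ is projective.

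For large $m$ the sections of $T\otimes M^m$ take arbitrary values along any orbit. Its fibres at the fixed points are moving. It is therefore generated by the sum $W$ of the non-trivial isotypic components of its space of sections. We obtain an equivariant morphism from $Z$ to the Grassmannian $\Gr$ of rank $d$ quotients of $W$, under which the universal quotient $Q$ pulls back to $T\otimes M^m$. Since $W$ is moving, so is the fibre of $Q$ at every fixed point of $\Gr$.

Write the regular representation as $R=\C\oplus I$. For some $n>2d$ there is an equivariant closed immersion of $Z$ into $\PP(R^n)$, and hence into $Y_1=\Gr\times\PP(R^n)$. On $Y_1$ put
\[ N_1=T_{\Gr}\oplus(Q\otimes I)\oplus\big((\C^{\,n-d-1}\oplus I^{\,n-2d-1})\otimes\Oo\big), \]
where the exponents denote direct sums. At a fixed point $y$, the tangent space of $\PP(R^n)$ is $nR-1$ and $Q_y\otimes I=dR-Q_y$. Therefore
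\[ T_yY_1-N_{1,y}=Q_y+(d+1)I . \]
Thus $(Y_1,N_1)$ is admissible, all its fixed points are active, and its dimension exceeds $2d$. For $z\in Z^G$ the space $T_zZ$ is isomorphic to $Q_z$ or to $Q_z\oplus Q_z$, and so it embeds in $Q_z\oplus I^{d+1}$.

Proposition 5.3 now gives a connected smooth projective $G$-variety $Y\supset Z$ with $Y^G$ finite and $T_yY\cong Q_y\oplus I^{d+1}$ for $y\in Y^G$. The pair $(Y,I^{d+1}\otimes\Oo)$ has dimension $d$, with $S=Y^G$ and $\tau_y=Q_y$. We take $S_i$ to be the image of $X_i^G$.\done

\pfof{Theorem 5.1} Using disjoint unions, write the given element as $[X_1]-[X_2]$ with $X_1$ and $X_2$ non-empty. Let $S_2\subset S_1\subset S$ be as in Proposition 5.5. By Proposition 5.4 some $d$-fold $X_3$ occupies $S\setminus S_1$. Then $X_2\sqcup X_3$ occupies $S_2\cup(S\setminus S_1)$. By Proposition 5.4 again, the complement $S_1\setminus S_2$ is occupied by a connected $d$-fold $X$. Clearly $[X]=[X_1]-[X_2]$.\done

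\section{Euler characteristics}

We now determine $\Lambda_d$. Let $\omega:(\Z/p)^\times\to\Z_p^\times$ be the Teichm\"uller character, and form the resolvents
\[ w_k=\sum_a\omega(a)^{-k}z_a\qquad(-1\leq k\leq p-3). \]
These are polynomial generators of $\D\otimes\Z_p$, since
\begin{equation}\label{inv}
z_a=\frac1{p-1}\sum_k\omega(a)^kw_k .
\end{equation}
Let $F_d\subset\D_d\otimes\Z_p$ be the $\Z_p$-span of the elements
\begin{equation}\label{basis}
p^e\,w_{k_1}\cdots w_{k_d}\qquad\mbox{with}\quad e\geq0,\quad(p-1)e+k_1+\dots+k_d\geq0 .
\end{equation}
The following result contains the third theorem of the Introduction, and it turns (\ref{AB}) into a finite list of congruences.

\stat{Theorem 6.1}{Let $d\geq1$ and let $D=\sum_{i=1}^rz_{a_{i1}}\cdots z_{a_{id}}$ be an effective element of $\D_d$. The following are equivalent.

(a) $D$ is the fixed point datum of a connected $d$-fold.

(b) Condition (\ref{AB}) holds for all symmetric polynomials $f$ with integer coefficients.

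(c) $D\in F_d$.}

We first prove the two forward implications. We then show that $F_d$ is spanned by fixed point data.

\head{6.A. \ Integrality.}

\stat{Lemma 6.2}{The fixed point datum of any $d$-fold $X$ satisfies (b).}

\pf We may assume that $f$ is a product of elementary symmetric polynomials. Let $\mathcal F$ be the corresponding tensor product of the bundles $\Omega_X^j$. By the holomorphic Lefschetz formula \cite[Theorem 4.12]{AB}, the sum in (\ref{AB}) is the trace of $\sigma^*$ on $\sum_q(-1)^q{\rm H}^q(X,\mathcal F)$. This trace lies in $\Z[\zeta]$.\done

\stat{Lemma 6.3}{Condition (b) implies condition (c).}

\pf Define a homomorphism of $\Z_p$-algebras
\[ \Phi:\D\otimes\Z_p\to\Q_p(\zeta)[b_0,\dots,b_{p-2}],\qquad\Phi(z_a)=\sum_{i=0}^{p-2}b_i(\zeta^a-1)^{i-1}. \]
Each coefficient of $\Phi(D)$ is a sum of the form (\ref{AB}), and so it is integral.

Let $\pi$ be a uniformiser of $\Z_p[\zeta]$ with $\pi^{p-1}=-p$. The automorphism $\zeta\mapsto\zeta^a$ multiplies $\pi$ by $\omega(a)$. We can write
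\[ (\zeta-1)^{i-1}=\sum_{n=i-1}^{i+p-3}c_{i,n}\pi^n,\qquad c_{i,n}\in\Z_p,\quad c_{i,i-1}\in\Z_p^\times . \]
The coefficient of $b_i$ in $\Phi(w_k)$ is then $(p-1)c_{i,n}\pi^n$, where $n$ is the index in this range congruent to $k$ modulo $p-1$. Thus $n=k$ if $i\leq k+1$, and $n=k+p-1$ otherwise. It follows that $\Phi(w_k)=\pi^k\beta_k$, where the $\beta_k$ are $\Z_p$-linear forms in the $b_i$ whose matrix modulo $p$ is triangular with non-zero diagonal. So the $\beta_k$ are polynomial generators of $\Z_p[b_0,\dots,b_{p-2}]$.

If $w_{k_1}\cdots w_{k_d}$ has coefficient $c$ in $D$, then $\beta_{k_1}\cdots\beta_{k_d}$ has coefficient $c\,\pi^{k_1+\dots+k_d}$ in $\Phi(D)$. This is integral, so $(p-1)v_p(c)+k_1+\dots+k_d\geq0$.\done

\head{6.B. \ Examples.}

Products of varieties make $\Lambda=\bigoplus\Lambda_d$ a subring of $\D$. Replacing $\sigma$ by $\sigma^b$ shows that $\Lambda$ is stable under the action $z_a\mapsto z_{ab}$ of $(\Z/p)^\times$. This action multiplies $w_k$ by $\omega(b)^k$.

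Let $b_1,\dots,b_s$ be positive integers prime to $p$ whose sum is divisible by $p$, and let $t_1,\dots,t_s$ be distinct complex numbers. Let $\sigma$ act by $y\mapsto\zeta y$ on the smooth projective curve with equation $y^p=\prod(t-t_i)^{b_i}$. Its fixed point datum is $\sum z_{1/b_i}$. In particular $pz_a\in\Lambda_1$ for all $a$, and hence
\begin{equation}\label{curves}
\Lambda_1\supset\Big\{\sum n_az_a:\ \sum n_a/a=0\mbox{ in }\F_p\Big\},\qquad\Lambda_d\supset p^d\,\D_d .
\end{equation}

\stat{Lemma 6.4}{(a) For $1\leq d\leq p-1$, some element of $\Lambda_d$ has $p$ times a unit as its coefficient of $w_{-1}^d$.

(b) For $0\leq d-1\leq k\leq p-3$, some element of $\Lambda_d$ has a unit as its coefficient of $w_{-1}^{d-1}w_k$.}

\pf (a) Consider the hypersurface $y^p=x_0^p+\dots+x_d^p$ in $\PP^{d+1}$, where $\sigma$ fixes $y$ and multiplies $x_l$ by $\zeta^l$. Its fixed points are the $p$ points with $x_1=\dots=x_d=0$, and its datum is $pz_1\cdots z_d$. Now use (\ref{inv}).

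(b) Put $m=k+1$, so that $d\leq m\leq p-2$. Define a linear map $\lambda:\D_d\to\F_p$ by
\[ \lambda(z_{a_1}\cdots z_{a_d})=\frac{a_1^m+\dots+a_d^m}{a_1\cdots a_d}. \]
By (\ref{inv}), the coefficient of $w_{-1}^{d-1}w_k$ is congruent modulo $p$ to $(-1)^d\lambda$. So we must show that $\lambda$ is non-zero on $\Lambda_d$. For $d=1$ this follows from (\ref{curves}), because $a^{m-1}$ and $a^{-1}$ are distinct characters of $\F_p^\times$.

Suppose that $d\geq2$. For $1\leq n\leq m$ put
\[ P_n(a_0,\dots,a_n)=\sum_i\frac{\sum_l(a_l-a_i)^m}{\prod_{l\neq i}(a_l-a_i)}. \]
This is $(-1)^n$ times the sum of the residues of $\sum_l(a_l-h)^m/\prod_l(h-a_l)$ at its finite poles in $h$. Expanding at infinity shows that $P_n$ is a homogeneous polynomial of degree $m-n$ with integer coefficients. The same residue formula gives $P_n(1,0,\dots,0)=\pm c_n$, where
\[ c_n=n+(-1)^{m-n}\binom{m-1}{n-1}. \]
Now
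\[ (d-1)c_d+(m-d+1)c_{d-1}=(d-1)(m+1)\not\equiv0\pmod p, \]
so $P_n$ is non-zero modulo $p$ for $n=d$ or for $n=d-1$. The polynomial $P_n\prod_{i<l}(a_i-a_l)$ has degree at most $m<p$ in each variable. Hence there is an $a\in\F_p^{\,n+1}$ with distinct entries such that $P_n(a)\neq0$.

If $n=d$, let $\sigma$ act on $X=\PP^d$ with weights $a_0,\dots,a_d$. Then $\lambda([X])=P_d(a)\neq0$.

If $n=d-1$, then $0<m-n<p-1$, so we may choose $b\in\F_p^\times$ with $b^{m-n}\neq1$. Let $\sigma$ act on $\PP^1$ with tangent weight $1$ at $0$ and $-1$ at $\infty$. Choose $G$-line bundles $L_0,\dots,L_n$ on $\PP^1$ such that $L_l$ has weight $a_l$ at $0$ and $ba_l$ at $\infty$. Let $X$ be the bundle of lines in $\bigoplus L_l$; this is a $d$-fold. Since $\sum_i\prod_{l\neq i}(a_l-a_i)^{-1}=0$ for $n\geq 1$, we find
\[ \lambda([X])=P_n(a)-P_n(ba)=(1-b^{m-n})P_n(a)\neq0 .\quad\Box \]

\stat{Proposition 6.5}{For all $d\geq1$ we have $\Lambda_d\otimes\Z_p=F_d$.}

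\pf Lemmas 6.2 and 6.3 give $\Lambda_d\otimes\Z_p\subset F_d$. We prove the opposite inclusion by induction on $d$. The elements (\ref{basis}) in which $e$ is as small as possible form a basis of $F_d$ consisting of eigenvectors for $(\Z/p)^\times$. By distributing the factors $w_{-1}$ among the factors $p$ and the factors $w_k$ with $k\geq0$, we can write each basis element as a product of elements from the list
\begin{equation}\label{gens}
p\,w_{-1}^j\quad(1\leq j\leq p-1),\qquad w_{-1}^jw_k\quad(0\leq j\leq k\leq p-3).
\end{equation}
Products with at least two factors lie in $\Lambda_d\otimes\Z_p$ by induction.

The remaining basis elements are the members of (\ref{gens}) of degree $d$. There are none if $d\geq p$. Otherwise their characters are $\omega^{p-1-d}$ and the $\omega^{k-d+1}$ with $d-1\leq k\leq p-3$, and these are pairwise distinct. Let $g$ be one of these elements. By Lemma 6.4, some $D\in\Lambda_d$ has a unit as its coordinate at $g$. The projection of $D$ to the eigenspace containing $g$ lies in $\Lambda_d\otimes\Z_p$. It is the sum of a unit multiple of $g$ and a combination of products with at least two factors. Hence $g\in\Lambda_d\otimes\Z_p$.\done

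\pfof{Theorem 6.1} In view of Lemmas 6.2 and 6.3, we need only deduce (a) from (c). If $D\in F_d$, then $D\in\Lambda_d\otimes\Z_p$ by Proposition 6.5. By (\ref{curves}) the quotient $\D_d/\Lambda_d$ is a finite $p$-group, so $D\in\Lambda_d$. Since $D$ is effective, Theorem 5.1 gives (a).\done

\defn{Example 6.6}Let $V$ be a moving representation of dimension $d$. By (\ref{inv}) its coefficient of $w_{-1}^d$ is a unit, so $rV\in F_d$ exactly when $(p-1)v_p(r)\geq d$. Thus there is a connected $d$-fold with exactly $r$ fixed points, all with tangent space $V$, if and only if $p^{\lceil d/(p-1)\rceil}$ divides $r$.

\begin{thebibliography}{GLL}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes: II. Applications, Ann. of Math. 88 (1968), 451--491.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, Periodic maps which preserve a complex structure, Bull. Amer. Math. Soc. 70 (1964), 574--579.

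\bibitem[DR1]{DR1} A. Duncan and Z. Reichstein, Pseudo-reflection groups and essential dimension, J. London Math. Soc. 90 (2014), 879--902.

\bibitem[DR2]{DR2} A. Duncan and Z. Reichstein, Versality of algebraic group actions and rational points on twisted varieties, J. Algebraic Geom. 24 (2015), 499--530.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, {\sl Field Arithmetic}, 3rd edition, Springer, 2008.

\bibitem[GLL]{GLL} O. Gabber, Q. Liu and D. Lorenzini, The index of an algebraic variety, Invent. Math. 192 (2013), 567--626.

\bibitem[GW]{GW} C. G\'omez-Gonz\'ales and J. Wolfson, Problems in arithmetic topology, arXiv:2012.15434.

\bibitem[H]{H} O. Haution, Dimension of fixed loci of diagonalizable groups via algebraic cobordism, arXiv:2602.17451.

\bibitem[K]{K} J. Koll\'ar, {\sl Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem[KA]{KA} S. Kleiman and A. Altman, Bertini theorems for hypersurface sections containing a subscheme, Comm. Algebra 7 (1979), 775--790.

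\bibitem[KM]{KM} N. Karpenko and A. Merkurjev, Essential dimension of finite $p$-groups, Invent. Math. 172 (2008), 491--508.

\bibitem[N]{N} S. P. Novikov, Adams operators and fixed points, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 1245--1263.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, Invent. Math. 26 (1974), 271--302.

\bibitem[RY]{RY} Z. Reichstein and B. Youssin, A birational invariant for algebraic group actions, Pacific J. Math. 204 (2002), 223--246.

\bibitem[Sa]{Sa} D. Saltman, Generic Galois extensions and problems in field theory, Adv. Math. 43 (1982), 250--283.

\bibitem[Se]{Se} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.

\end{thebibliography}

\end{document}
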